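\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\fquad}{F^{\rm quad}}
\newcommand{\fodd}{F^{\rm odd}}

\begin{document}
\title{A null condition for quadratic nonlinear wave and Klein-Gordon
systems in waveguides with two unbounded directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
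\maketitle

\begin{abstract}
We study quadratic quasi-linear wave and Klein-Gordon systems in
$\R^2\times\Omega$ with the Dirichlet condition, where $\Omega$ is a smooth
bounded domain. In $\R^n\times\Omega$ with $n\ge3$, small solutions are global
by a theorem of Metcalfe, Sogge and Stewart. For $n=2$ we show that they are
global and asymptotically free, whatever the nonlinearity, for all masses
outside a set of Hausdorff dimension zero. For the three-dimensional slab we
give a necessary and sufficient condition for every mass. In the massless case
it is much weaker than Klainerman's null condition. An example shows that small
data blow-up can occur when it fails.\\

\noindent{\bf Key Words:}\ Waveguides; Null condition; Mass resonance;
Normal forms.\\
\noindent{\bf Mathematics Subject Classification:}\ 35L70, 35L20, 35B40, 35B44\\
\noindent{\bf Running Title:}\ Null condition in waveguides
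\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded domain with smooth boundary.
This paper is concerned with small solutions of the mixed problem
\begin{gather}
 (\Box+A)u=F(y,u,\pa u,\pa^2u),
 \qquad (t,x,y)\in[0,\infty)\times\R^2\times\Omega, \label{eq}\\
 u|_{y\in\pa\Omega}=0,\qquad (u,\pa_tu)|_{t=0}=(f,g). \label{data}
\end{gather}
Here $u$ takes values in $\R^N$, $\Box=\pa_t^2-\Delta_x$,
$A=m^2-\Delta_y$ with a constant $m\ge0$, and
$\pa=(\pa_0,\dots,\pa_{d+2})=(\pa_t,\nabla_x,\nabla_y)$. The nonlinearity is
always assumed to have the form
\begin{equation}\label{QL}
 F=\sum_{a,b=0}^{d+2}\gamma^{ab}(y,u,\pa u)\pa_a\pa_bu+\widetilde F(y,u,\pa u),
\end{equation}
where $\gamma^{ab}=\gamma^{ba}$ are symmetric $N\times N$ matrices. The
functions $\gamma^{ab}$ and $\widetilde F$ are smooth up to $\pa\Omega$, and
they vanish at $(u,\pa u)=0$ to first and second order, respectively.

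For waveguides $\R^n\times\Omega$, small data global existence with general
quadratic terms was proved by Lesky-Racke \cite{LR} when $n\ge5$ and by
Metcalfe-Sogge-Stewart \cite{MSS} when $n\ge3$. These results leave out every
waveguide in three-dimensional space, in particular the slab between two
parallel planes. The case $n=2$ is critical, because free solutions decay like
$t^{-1}$.

Without the factor $\Omega$, the critical case is well understood. A single
Klein-Gordon equation in $\R^2$ has global small solutions
(Simon-Taflin \cite{ST}, Ozawa-Tsutaya-Tsutsumi \cite{OTT}), and so does a
finite system with non-resonant masses (Sunagawa \cite{S1}, Tsutsumi \cite{T}).
For two components with mass ratio $2$, Delort-Fang-Xue \cite{DFX} found a null
condition. Katayama-Ozawa-Sunagawa \cite{KOS} showed that the terms obeying it
can be removed, up to strong null forms, by a local quadratic change of the
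unknown. On $\R^2\times\mathbb T$, the Klein-Gordon equation was studied by
Li-Tao-Yin \cite{LTY}, and global existence for wave systems under quadratic
and cubic null conditions was proved by Hou-Tao-Yin \cite{HTY1}, \cite{HTY2}.
We know of no earlier global result for \eqref{eq}--\eqref{data} with general
quadratic terms.

Our purpose is to treat this problem by means of the idea of \cite{KOS}.
Expansion in the eigenfunctions of $A$ turns \eqref{eq} into a Klein-Gordon
system with infinitely many masses, and two new difficulties appear. First, any
three modes may interact, so that there are both exact resonances and small
divisors. We therefore recast the algebra of \cite{KOS} as a computation modulo
one polynomial ideal which does not depend on the masses. Second, $F$ need not
vanish on the boundary. Hence the expansion of a smooth solution converges only
at a fixed rate, which cannot absorb the small divisors. We get around this by
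building the normal form from $(-A^{-1}\Box)^Mu$ in place of $u$. The exchange
of $A$ for $\Box$ was used for linear estimates in \cite{MSS}.

\section{Main results}

We regard $A$ as a self-adjoint operator in $L^2(\Omega;\R^N)$ with domain
$\cD=H^2\cap H^1_0$. Let $(e_k)_{k\ge1}$ be an orthonormal basis with
$Ae_k=\mu_k^2e_k$ and $0<\mu_1\le\mu_2\le\cdots$. Let $\cS$ be the space of
smooth functions on $\R^2\times\overline\Omega$ whose derivatives of all orders
decrease rapidly in $x$. Small data $f,g\in\cS$ are called {\em admissible} if
all the derivatives $\pa_t^ku|_{t=0}$, $k\ge0$, computed from the equation,
vanish on the boundary. We put
$$
 \|(f,g)\|_{(s)}=\sum_{|\alpha|\le s}\|\jb x^s\pa_{x,y}^\alpha(f,g)\|_{L^2},
 \qquad
 \|w(t)\|_E^2=\|\pa w(t)\|_{L^2}^2+m^2\|w(t)\|_{L^2}^2 .
$$

\begin{dfn}
The problem \eqref{eq}--\eqref{data} has the {\em property} (S) if there are
$s$, $\eps_0$, $C>0$ such that the following holds. Admissible data with
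$\|(f,g)\|_{(s)}=\eps\le\eps_0$ generate a unique solution
$u\in C^\infty([0,\infty);\cS)$, and
$$
 \sum_{|\alpha|\le2}|\pa^\alpha u(t,x,y)|\le\frac{C\eps}{1+t+|x|},\qquad
 \|u(t)-u^+(t)\|_E\le\frac{C\eps^2}{1+t}
$$
for some finite energy solution $u^+$ of the Dirichlet problem for
$(\Box+A)u^+=0$.
\end{dfn}

Write the quadratic part of $F$ as $\fquad=B(u,u)$, where $B$ is a symmetric
bilinear differential operator with coefficients depending on $y$. For
$X,Y\in\mathbb C^3$ and $\mathbf x=(t,x)$, set
\begin{equation}\label{P}
 P_{kl}(X,Y)=e^{-(\mu_kX+\mu_lY)\cdot\mathbf x}
 B\bigl(e^{\mu_kX\cdot\mathbf x}e_k,\ e^{\mu_lY\cdot\mathbf x}e_l\bigr).
\end{equation}
This is a polynomial of degree at most $3$ with coefficients in
$L^2(\Omega;\R^N)$. Let $q(X)=X_0^2-X_1^2-X_2^2$,
$\HH=\{\omega\in\R^3: q(\omega)=1,\ \omega_0>0\}$, and
$\Phi^\pm_{kl}(\omega)=P_{kl}(i\omega,\pm i\omega)$.

\begin{dfn}
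$F$ satisfies the {\em null condition} if the equation
\begin{equation}\label{hom}
 \bigl(A-(\mu_k\pm\mu_l)^2\bigr)\psi=\Phi^\pm_{kl}(\omega)
\end{equation}
has a solution $\psi\in\cD+i\cD$ for all $k$, $l$, $\omega\in\HH$ and both
signs. It satisfies the {\em tame null condition} if moreover the solutions can
be chosen with $\|\psi\|_{L^2(\Omega)}\le C(\mu_k\mu_l)^\nu$, where $C$ and
$\nu$ may depend on $\omega$ but not on $k$, $l$.
\end{dfn}

We call $A$ {\em non-resonant} if $\mu_k+\mu_l-\mu_j$ never vanishes. We call
it {\em Diophantine} if there are $c,\nu>0$ such that, for all $j,k,l$,
$$
 \mu_k+\mu_l-\mu_j=0\qquad\text{or}\qquad
 |\mu_k+\mu_l-\mu_j|\ge c\,(\mu_j\mu_k\mu_l)^{-\nu}.
$$

\begin{thm}\label{main}
The tame null condition implies {\rm(S)}, and {\rm(S)} implies the null
condition. If $A$ is Diophantine, the three properties are equivalent.
\end{thm}

\begin{thm}\label{generic}
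For every $\Omega$ there is a set $\mathcal N\subset[0,\infty)$ of Hausdorff
dimension zero such that, if $m\notin\mathcal N$, then {\rm(S)} holds for every
$N$ and every $F$ of the form \eqref{QL}.
\end{thm}

\begin{thm}\label{slab}
Let $\Omega=(0,\pi)$.
\begin{enumerate}
\item[\rm(i)] For every $m\ge0$, {\rm(S)} is equivalent to the null condition.
\item[\rm(ii)] For all but countably many $m$, including all $m$ with
$0<m^2\le5/4$, {\rm(S)} holds for every $F$.
\item[\rm(iii)] Let $m=0$ and let $\fquad$ have constant coefficients. Denote by
$\fodd$ the sum of its monomials which contain an odd total number of
$y$-derivatives. Then {\rm(S)} holds if and only if
\begin{equation}\label{odd}
 \fodd\bigl(U,(\theta_aV)_a,(\theta_a\theta_bW)_{a,b}\bigr)=0
\end{equation}
for all $U,V,W\in\R^N$ and all $\theta\in\R^4$ with
$\theta_0^2=\theta_1^2+\theta_2^2+\theta_3^2$.
\end{enumerate}
\end{thm}

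The last result shows that the theorem of \cite{MSS}, which allows every
$m\ge0$ and also applies to systems, does not extend to $n=2$ without a
restriction.

\begin{thm}\label{blowup}
Let $\Omega=(0,\pi)$ and $m=0$. There are a quadratic system of the form
\eqref{eq}, \eqref{QL} with constant coefficients and admissible data
$(f_\eps,g_\eps)$, supported in a fixed compact set and satisfying
$\|(f_\eps,g_\eps)\|_{(s)}=O(\eps)$ for every $s$, whose solution has lifespan
at most $\exp(3/\eps^2)$ for all small $\eps>0$.
\end{thm}

\begin{rmk}
The identity \eqref{odd} is the null condition of Christodoulou \cite{C} and
Klainerman \cite{K}, imposed on $\fodd$ alone. Thus the wave equations with
$F=u^2$, $u_t^2$, $|\nabla_{x,y}u|^2$ or $u_tu_{tt}$ all have global small
solutions in the slab, in contrast with the blow-up in $\R^3$ found by
John \cite{J}. Heuristically, a wave changes sign at each reflection, and this
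undoes the preceding self-interaction. A similar effect is familiar in the
acoustics of open tubes. For $F=u_tu_y$ or $u_yu_{yy}$, (S) fails.
\end{rmk}

\begin{rmk}
When $d\ge2$, we do not decide whether a given mass, such as $m=0$, belongs to
$\mathcal N$. Nor do we claim that the failure of (S) always leads to blow-up.
\end{rmk}

Section 3 collects the linear estimates. The normal form is constructed in
Section 4. In Section 5 we examine the null condition and reduce
Theorems \ref{main}--\ref{slab} to the first sentence of Theorem \ref{main},
which is proved in Section 6. Section 7 contains the blow-up example. We write
$\jb z=(1+|z|^2)^{1/2}$, and $a\lesssim b$ means $a\le Cb$ with a constant $C$
independent of $\eps$, of time and of the mode indices. A family indexed by
$k,l$ is {\em polynomially bounded} if it is $O((\mu_k\mu_l)^\nu)$ for some
$\nu$.

\section{Notations and preliminaries}

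Let $D=(\pa_0,\pa_1,\pa_2)$, $L_j=t\pa_j+x_j\pa_t$ and
$Z=(D,L_1,L_2,x_1\pa_2-x_2\pa_1)$. These fields commute with $\Box$ and $A$,
and they preserve the boundary condition. Their span is a Lie algebra, and
$[Z,D]$ lies in the span of $D$. We set
\begin{gather*}
 [\phi(t,x)]_n=\sum_{|\alpha|\le n}\|Z^\alpha\phi(t,x,\cdot)\|_{L^2(\Omega)},\\
 |\phi(t,x)|_n=\sum_{|\alpha|\le n}
 \|Z^\alpha\phi(t,x,\cdot)\|_{H^{n-|\alpha|}(\Omega)},\qquad
 \|\phi(t)\|_n=\bigl\||\phi(t,\cdot)|_n\bigr\|_{L^2(\R^2)}.
\end{gather*}
The same notation is used for functions independent of $y$. By Weyl's law and
elliptic regularity,
\begin{equation}\label{weyl}
 k^{1/d}\lesssim\mu_k\lesssim k^{1/d},\qquad
 \|e_k\|_{C^2(\overline\Omega)}\lesssim\mu_k^{d+3}.
\end{equation}
The chain rule and the embedding $H^d(\Omega)\subset L^\infty(\Omega)$ give
\begin{equation}\label{moser}
\begin{split}
 |F|_n&\lesssim|u|_{\fl{n/2}+d+2}\bigl(|u|_{n+1}+|\pa u|_{n+1}\bigr),\\
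 |F-\fquad|_n&\lesssim|u|_{\fl{n/2}+d+2}^2\,|u|_{n+2}
\end{split}
\end{equation}
wherever $|u|_{\fl{n/2}+d+2}\le1$.

We quote three known results. The first is the standard local theory for the
Dirichlet problem (see \cite{ShT}, \cite{KSS}, and \cite{LR}, \cite{MSS} for
its use in waveguides); powers of $\jb x$ are propagated by the same energy
estimates. Fix a smooth function $\chi(t)$ with $\chi=0$ for $t\le-2/3$ and
$\chi=1$ for $t\ge-1/3$.

\begin{lem}\label{local}
There is an integer $s_*$ with the following property. For every $T>0$, data at
any time $t_0$ which are admissible for $(\Box+A)u=\chi F$ and small enough in
$H^{s_*}$, depending on $T$ but not on $t_0$, generate a unique solution
$u\in C^\infty([t_0,t_0+T];\cS)$ of the Dirichlet problem. If the data are
$O(\eps)$ in each seminorm of $\cS$, so are $u$ and its time derivatives.
\end{lem}

The second concerns the strong null forms
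$Q_{ab}(\phi,\psi)=\pa_a\phi\,\pa_b\psi-\pa_b\phi\,\pa_a\psi$,
$0\le a,b\le2$ (see \cite{G1} and \cite[Lemma 3.1]{KOS}).

\begin{lem}\label{null}
For smooth functions $\phi$, $\psi$ of $(t,x)$ and $t\ge0$,
$$
 |Q_{ab}(\phi,\psi)|_n\lesssim\jb{t+|x|}^{-1}
 \sum_{n_1+n_2\le n}|\phi|_{n_1+1}|\psi|_{n_2+1}.
$$
\end{lem}

The third is Georgiev's estimate \cite{G2}, in a slightly weakened form (see
\cite[Lemma 3.2]{KOS}).

\begin{lem}\label{georgiev}
Fix $\mu>0$, and let $I_0=[0,2]$, $I_j=[2^{j-1},2^{j+1}]$ for $j\ge1$. If
$w(t,x)$ is smooth and rapidly decreasing in $x$ and $(\Box+\mu^2)w=h$, then
$$
 \jb{t+|x|}|w(t,x)|\lesssim\bigl\|\jb\cdot^2|w(0)|_5\bigr\|_{L^2}
 +\sum_{j\ge0}\ \sup_{\tau\in I_j\cap[0,t]}
 \bigl\|\jb{\tau+|\cdot|}\,|h(\tau)|_4\bigr\|_{L^2}.
$$
\end{lem}

The next two lemmas follow the approach of \cite[Section 3]{MSS}. Put
$J=-A^{-1}\Box$. If $w$ is a smooth $\cD$-valued function of $(t,x)$ and
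$h=(\Box+A)w$, then $w-Jw=A^{-1}h$, and so
\begin{equation}\label{J}
 w=J^Mw+\sum_{p=0}^{M-1}J^pA^{-1}h\qquad(M\ge1).
\end{equation}

\begin{lem}\label{decay}
Let $w$ and $h$ be as above, with all derivatives in $(t,x)$ rapidly decreasing
in $x$. With $K_0=2d+9$, we have
$$
 \jb{t+|x|}[w(t,x)]_0\lesssim\bigl\|\jb\cdot^2[w(0)]_{K_0}\bigr\|_{L^2}
 +\sup_{0\le\tau\le t}\jb\tau^{1/2}
 \bigl\|\jb{\tau+|\cdot|}[h(\tau)]_{K_0}\bigr\|_{L^2}.
$$
\end{lem}

\begin{proof}
Let $\phi(t,x)$ be scalar and $\mu\ge\mu_1$. We apply Lemma \ref{georgiev} with
mass $1$ to $\phi(t/\mu,x/\mu)$ and sum the geometric series in $j$. This gives,
uniformly in $\mu$,
$$
 \mu^{-3}\jb{t+|x|}|\phi|\lesssim\bigl\|\jb\cdot^2|\phi(0)|_5\bigr\|_{L^2}
 +\sup_{\tau\le t}\jb\tau^{1/2}
 \bigl\|\jb{\tau+|\cdot|}\,|(\Box+\mu^2)\phi|_4\bigr\|_{L^2}.
$$
Take $M=d+2$ in \eqref{J}. The $k$-th coefficient of $J^Mw$ is
$\mu_k^{-2M}\phi_k$ with $\phi_k=((-\Box)^Mw,e_k)$, and
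$(\Box+\mu_k^2)\phi_k=((-\Box)^Mh,e_k)$. Since $\sum_k\mu_k^{3-2M}<\infty$, the
term $J^Mw$ obeys the stated bound. The other terms are $O([h]_{2M-2})$ in
$L^2(\Omega)$, and Sobolev's inequality in $x$ applies to them.
\end{proof}

\begin{lem}\label{elliptic}
Let $w$ be smooth and vanish for $y\in\pa\Omega$, and let $h=(\Box+A)w$. For
$n\ge1$ we have, at each $(t,x)$,
\begin{align}
 |w|_n+|\pa w|_n&\lesssim[w]_n+[\pa w]_n+|h|_{n-1},\label{ell1}\\
 |w|_n&\lesssim[w]_{n+2}+|h|_n.\label{ell2}
\end{align}
\end{lem}

\begin{proof}
Let $S_0=[w]_n+[Dw]_n$ and
$S_p=\sum_{|\alpha|\le n+1-p}\|Z^\alpha w\|_{H^p(\Omega)}$ for $1\le p\le n+1$.
The left side of \eqref{ell1} is $\lesssim\sum_pS_p$, and
$S_0+S_1\lesssim[w]_n+[\pa w]_n$. For $p\ge2$, elliptic regularity for
$AZ^\alpha w=Z^\alpha h-Z^\alpha\Box w$ gives $S_p\lesssim|h|_{n-1}+S_{p-2}$.
This proves \eqref{ell1}. Then \eqref{ell2} follows from
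$[\pa w]_n\lesssim[w]_{n+1}+[Aw]_n\lesssim[w]_{n+2}+[h]_n$.
\end{proof}

\begin{rmk}\label{prepared}
Admissible data can be produced as follows. Let
$\phi=\sum_k\phi_k(t,x)e_k(y)$ be a finite sum, where $(\Box+\mu_k^2)\phi_k=0$
and $\phi_k$ has real Schwartz data. Let $u^\eps$ solve the Dirichlet problem
for $(\Box+A)u=\chi F$ with $u^\eps=\eps\phi$ for $t\le-1$. By
Lemma \ref{local}, it exists up to any given time $T$ if $\eps$ is small, and
its data at $t=0$ are admissible for \eqref{eq} and $O(\eps)$ in $\cS$. The
energy inequality and \eqref{ell1} show that all derivatives of
$u^\eps-\eps\phi$ are $O(\eps^2)$ in $L^2$ on $[-1,T]$, with constants
depending on $T$.
\end{rmk}

\section{Algebraic normal form transformation}

Local normal forms of the kind used here go back to \cite{Ko}, \cite{Ka},
\cite{T} and \cite{S1}; their use at a resonance is due to \cite{KOS}. Let
$\cI\subset\R[X,Y]$ be the ideal generated by
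\begin{equation}\label{gen}
 q(X)+1,\qquad q(Y)+1,\qquad X_aY_b-X_bY_a\quad(0\le a<b\le2).
\end{equation}
For polynomials with coefficients in a real vector space $\mathcal H$, we write
$P\equiv P'$ if $P-P'\in\cI\otimes\mathcal H$. Put
$$
 \kappa=-X_0Y_0+X_1Y_1+X_2Y_2,\qquad \pi_\pm=(1\pm\kappa)/2.
$$
Given $P(X,Y)$, let $P^\pm(X)$ be the remainder of $P(X,\pm X)$ upon division by
$q(X)+1$ with respect to $X_0$. Its total degree does not exceed that of $P$.

\begin{lem}\label{algebra}
{\rm(i)} For every $P$ and all $\mu,\mu'\in\R$,
$$
 P\equiv\pi_+P^++\pi_-P^-,\qquad
 q(\mu X+\mu'Y)\,\pi_\pm\equiv-(\mu\pm\mu')^2\pi_\pm .
$$
{\rm(ii)} There is a finite set $\HH_0\subset\HH$ such that, if $\deg P\le3$,
each coefficient of $P^\pm$ is a complex linear combination of the values
$P(i\omega,\pm i\omega)$, $\omega\in\HH_0$, with weights independent of $P$.
\end{lem}

\begin{proof}
Since $X_aY_b\equiv X_bY_a$, we have $\kappa X_a\equiv-q(X)Y_a\equiv Y_a$, and
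hence $\kappa^2\equiv-q(Y)\equiv1$. Therefore $\kappa\pi_\pm\equiv\pm\pi_\pm$
and $Y_a\pi_\pm\equiv\pm X_a\pi_\pm$. It follows that
$\pi_\pm P\equiv\pi_\pm P(X,\pm X)\equiv\pi_\pm P^\pm$. As $\pi_++\pi_-=1$, the
first relation holds. Taking $P=q(\mu X+\mu'Y)$, we get the second.

For (ii), consider the finite-dimensional space of complex polynomials
$V_0(X_1,X_2)+X_0V_1(X_1,X_2)$ of degree at most $3$. An element which vanishes
on $i\HH$ is zero, because $(1+\omega_1^2+\omega_2^2)^{1/2}$ is not a rational
function. Hence finitely many evaluations at points of $i\HH$ span the dual
space. It remains to note that $P^\pm(i\omega)=P(i\omega,\pm i\omega)$.
\end{proof}

\begin{prp}\label{symbol}
$F$ satisfies the tame null condition if and only if there are polynomials
$\Lambda_{kl}(X,Y)$ of degree at most $5$, with coefficients polynomially
bounded in $\cD$, such that
\begin{equation}\label{Rkl}
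 R_{kl}:=P_{kl}-\bigl(q(\mu_kX+\mu_lY)+A\bigr)\Lambda_{kl}\equiv0 .
\end{equation}
\end{prp}

\begin{proof}
The generators \eqref{gen} vanish at $(i\omega,\pm i\omega)$, so \eqref{Rkl}
implies \eqref{hom} with $\psi=\Lambda_{kl}(i\omega,\pm i\omega)$. Conversely,
assume the tame null condition. We combine the solutions of \eqref{hom} for
$\omega\in\HH_0$ according to Lemma \ref{algebra} (ii) and take real parts. This
yields polynomials $\Psi^\pm_{kl}(X)$ of degree at most $3$, with coefficients
in $\cD$, such that
$$
 \bigl(A-(\mu_k\pm\mu_l)^2\bigr)\Psi_{kl}^\pm=P_{kl}^\pm .
$$
Their coefficients are polynomially bounded in $L^2$. So are those of $P_{kl}$,
by \eqref{weyl}, and the equation then gives polynomial bounds in $\cD$. By
Lemma \ref{algebra} (i), $\Lambda_{kl}=\pi_+\Psi^+_{kl}+\pi_-\Psi^-_{kl}$
satisfies \eqref{Rkl}.
\end{proof}

\begin{prp}\label{normal}
Assume the tame null condition. There is an integer $K$ such that, for every
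solution $u\in C^\infty([0,T];\cS)$ of \eqref{eq}--\eqref{data}, we have
\begin{equation}\label{reduced}
 (\Box+A)(u-\Lambda)=R,
\end{equation}
where $\Lambda$ is a smooth $\cD$-valued function of $(t,x)$, rapidly decreasing
in $x$ with its derivatives. For every $n$, with $n'=\fl{n/2}+K$,
\begin{align}
 [\Lambda]_n+[A\Lambda]_n&\lesssim|u|_{n'}|u|_{n+K},\label{Lest}\\
 [R]_n&\lesssim\bigl(\jb{t+|x|}^{-1}+|u|_{n'}\bigr)|u|_{n'}|u|_{n+K}
 \label{Rest}
\end{align}
at all points $(t,x)$ where $|u|_{n'}\le1$.
\end{prp}

\begin{proof}
The elements of $\cI$ of degree at most $7$ form a finite-dimensional space. We
choose a basis and express it through the generators. In this way we find
finitely many polynomials $S_r$, each a monomial times one of the generators
\eqref{gen} and independent of $k,l$, such that
$$
 R_{kl}=\sum_rc_{klr}S_r .
$$
Here $c_{klr}\in L^2(\Omega;\R^N)$ are fixed linear combinations of the
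coefficients of $R_{kl}$. Choose $\nu\ge d+3$ such that the $L^2$ norms of
$c_{klr}$ and the $\cD$ norms of the coefficients of $\Lambda_{kl}$ are
$O((\mu_k\mu_l)^\nu)$. Fix $M$ with $2M>\nu+d$, so that
\begin{equation}\label{sum}
 \sum_k\mu_k^{\nu-2M}<\infty .
\end{equation}

Set $v=J^Mu$, $v_k=(v,e_k)$ and $h_k=(\Box+\mu_k^2)v_k$. Then
$v_k=\mu_k^{-2M}((-\Box)^Mu,e_k)$ and $h_k=\mu_k^{-2M}((-\Box)^MF,e_k)$. Since
$A^{-1}$ is bounded on each $H^p(\Omega)$, these formulas and \eqref{J} give,
for every $p\ge0$,
\begin{equation}\label{vest}
 |v|_p+\mu_k^{2M}|v_k|_p\lesssim|u|_{p+2M},\qquad
 |u-v|_p+\mu_k^{2M}|h_k|_p\lesssim|F|_{p+2M}.
\end{equation}
For $P=\sum p_{\alpha\beta}X^\alpha Y^\beta$, we write
$$
 P\{v_k,v_l\}=\sum p_{\alpha\beta}\,\mu_k^{-|\alpha|}\mu_l^{-|\beta|}
 (D^\alpha v_k)(D^\beta v_l).
$$
Applying $\Box$ to this expression amounts to multiplying $P$ by
$q(\mu_kX+\mu_lY)$. By \eqref{weyl}, \eqref{sum} and \eqref{vest}, the series
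$v=\sum v_ke_k$ converges in $C^2(\overline\Omega)$ together with its
derivatives in $(t,x)$. Hence $B(v,v)=\sum_{k,l}P_{kl}\{v_k,v_l\}$. We define
$$
 \Lambda=\sum_{k,l}\Lambda_{kl}\{v_k,v_l\}.
$$
This series converges absolutely in $\cD$, also after application of $Z^\alpha$.
The Leibniz rule and \eqref{vest} give \eqref{Lest} if $K\ge2M+5$. By
\eqref{Rkl}, we have \eqref{reduced} with
$$
 R=(F-\fquad)+B(u-v,u+v)+\sum_{k,l,r}c_{klr}\,S_r\{v_k,v_l\}.
$$

The first term is estimated in \eqref{moser}. Up to a bounded factor, each
$S_r\{v_k,v_l\}$ is one of
$$
 (D^\alpha h_k)(D^\beta v_l),\qquad (D^\alpha v_k)(D^\beta h_l),\qquad
 Q_{ab}(D^\alpha v_k,D^\beta v_l),
$$
with $\alpha,\beta$ in a fixed finite set. We use \eqref{vest},
Lemma \ref{null} and \eqref{sum} for these, and \eqref{vest} with Sobolev's
inequality in $y$ for $B(u-v,u+v)$. It follows that the last two terms of $R$
contribute to $[R]_n$ at most a constant times
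$$
 \sum_{n_1+n_2\le n}|u|_{n_1+K_1}
 \Bigl(|F|_{n_2+K_1}+\jb{t+|x|}^{-1}|u|_{n_2+K_1}\Bigr),
$$
where $K_1$ does not depend on $n$. One of $n_1$, $n_2$ is at most $\fl{n/2}$.
Thus \eqref{moser} gives \eqref{Rest} if $K\ge K_1+d+2$.
\end{proof}

\section{Characterization of the null condition}

\begin{lem}\label{dio}
The null condition holds if and only if $(\Phi^\pm_{kl}(\omega),e_j)=0$ on $\HH$
whenever $\mu_j=|\mu_k\pm\mu_l|$. In particular it always holds when $A$ is
non-resonant. If $A$ is Diophantine, it implies the tame null condition.
\end{lem}

\begin{proof}
The first assertion is the Fredholm alternative. Let $A$ be Diophantine,
$\sigma=|\mu_k\pm\mu_l|$ and $\mu_j\ne\sigma$. Either $\mu_j-\sigma\ge1$ or
$\mu_j\le\mu_k+\mu_l+1$. In both cases
$|\mu_j^2-\sigma^2|\ge\mu_1|\mu_j-\sigma|\gtrsim(\mu_k\mu_l)^{-2\nu}$. Hence the
solution of \eqref{hom} which is orthogonal to the kernel is polynomially
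bounded.
\end{proof}

Varying the mass to avoid small divisors is a familiar device on compact
manifolds (see \cite{B}, \cite{DS}). For three frequencies it is elementary.

\begin{lem}\label{masses}
The operator $A$ is non-resonant for all but countably many $m$. It is
non-resonant and Diophantine for all $m$ outside a set of Hausdorff dimension
zero.
\end{lem}

\begin{proof}
Both properties are independent of $N$. Let $z=m^2$ range over a bounded
interval, on which \eqref{weyl} is uniform. We have $\mu_k=(\lambda_k+z)^{1/2}$,
where $\lambda_k>0$ are the eigenvalues of $-\Delta_y$. Put
$\varphi=\mu_k+\mu_l-\mu_j$. If $\lambda_j<\lambda_l$, then
$\varphi\ge\lambda_1^{1/2}$, and we may disregard this triple. Otherwise
$d\varphi/dz\ge1/(2\mu_k)\gtrsim1/k$. Thus $\varphi$ has at most one zero, and
$\{z:|\varphi|\le(jkl)^{-\nu}\}$ is an interval of length
$O((jkl)^{1-\nu})$.

Let $\mathcal N_\nu$ be the set of points lying in infinitely many of these
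intervals. Since $\sum(jkl)^{(1-\nu)\theta}<\infty$ for $\theta>1/(\nu-1)$, its
dimension is at most $1/(\nu-1)$. Hence $\bigcap_{\nu\ge2}\mathcal N_\nu$ has
dimension zero, and $A$ is Diophantine off this set. The map $z\mapsto z^{1/2}$
is H\"older continuous, so it preserves dimension zero.
\end{proof}

In the rest of this section $\Omega=(0,\pi)$. We drop multiplicities and write
$\mu_k=(k^2+m^2)^{1/2}$. The eigenfunctions are $U\sin ky$ with $U\in\R^N$.

\begin{lem}\label{interval}
For $\Omega=(0,\pi)$, the operator $A$ is Diophantine for every $m\ge0$, and
non-resonant if $0<m^2\le5/4$.
\end{lem}

\begin{proof}
If $m=0$, then $\varphi=\mu_k+\mu_l-\mu_j$ is an integer. Let $m>0$. The
numbers $\delta_k=\mu_k-k$ decrease to $0$, with $\delta_k\gtrsim k^{-1}$ and
$\delta_k-\delta_{k+1}\gtrsim k^{-2}$. We may assume $j>l$, since otherwise
$\varphi\ge\mu_1$. Then
$$
 \varphi=(k+l-j)+\delta_k+(\delta_l-\delta_j),\qquad
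 0<\delta_l-\delta_j<\delta_l .
$$
By symmetry we may also assume $k\le l$. If $j\le k+l$, then
$\varphi\ge\delta_k$. If $j>k+l$, then $\varphi<-1+2\delta_k$. This proves
non-resonance when $\delta_1\le1/2$, that is, when $m^2\le5/4$. For any $m$, it
leaves only the finitely many $k$ with $\delta_k>1/4$.

Fix such a $k$ and write $\varphi=\mu_k-(j-l)+(\delta_l-\delta_j)$. If
$j-l=\mu_k$, then $\varphi\gtrsim l^{-2}$. Otherwise $|\mu_k-(j-l)|$ is bounded
below, and so is $|\varphi|$ for large $l$. Finitely many pairs $(k,l)$ remain.
For them the nonzero values of $|\varphi|$ are bounded below, because
$\mu_j\to\infty$.
\end{proof}

\begin{prp}\label{character}
In the setting of Theorem {\rm\ref{slab} (iii)}, the null condition is
equivalent to \eqref{odd}.
\end{prp}

\begin{proof}
Let $p(\xi,\xi')$, $\xi,\xi'\in\mathbb C^4$, be the symbol of $B$. Its values
are bilinear maps on $\mathbb C^N$. Let $p^{\rm odd}$ be the part coming from
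$\fodd$. For $\omega\in\HH$, the vectors $\theta_\pm=(\omega,\pm1)$ are null. We
let $k\ge1$ and $l\ne0$, the sign of $l$ playing the role of $\pm$ in
$\Phi_{kl}^\pm$. Up to a constant factor, $\Phi(\omega)$ is then
$$
 \sum_{\sigma,\sigma'=\pm}\sigma\sigma'\,
 p(ik\theta_\sigma,il\theta_{\sigma'})\,e^{i(\sigma k+\sigma'l)y},
$$
applied to a pair of vectors in $\R^N$. By Lemma \ref{dio}, the null condition
says that this is orthogonal to $\sin jy$ whenever $j=k+l\ne0$. Each exponent
$n=\sigma k+\sigma'l$ has the parity of $j$. Therefore
$\int_0^\pi e^{iny}\sin jy\,dy$ equals $\pm i\pi/2$ if $n=\pm j$, and $0$
otherwise. Moreover $n=\pm j$ only for $\sigma=\sigma'=\pm$. So the condition
reads
$$
 0=p(ik\theta_+,il\theta_+)-p(ik\theta_-,il\theta_-)
  =2p^{\rm odd}(ik\theta_+,il\theta_+).
$$
This is a polynomial identity in $k,l$. The positive multiples of the vectors
$\theta_+$ fill an open part of the forward light cone, which is a connected
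analytic manifold. Hence the condition is equivalent to
$p^{\rm odd}(a\theta,b\theta)=0$ for all null $\theta$ and all $a,b\in\R$.

Now $p^{\rm odd}(a\theta,b\theta)(U,U')$ is the polarization of the left side of
\eqref{odd}, evaluated at $(U,aU,a^2U)$ and $(U',bU',b^2U')$. Such triples span
$\R^{3N}$, and the proof is complete.
\end{proof}

Once the first sentence of Theorem \ref{main} is known, the second follows from
Lemma \ref{dio}. Theorem \ref{generic} then follows from Lemma \ref{masses},
and Theorem \ref{slab} from Lemmas \ref{masses}, \ref{interval} and
Proposition \ref{character}.

\section{Proof of the main theorem}

Assume first the tame null condition. We take $K$ from
Proposition \ref{normal}, enlarged so that $K\ge\max(K_0+2,s_*)$, and put
$\eps=\|(f,g)\|_{(10K+3)}$. For small $\eps$, the equation gives
\begin{equation}\label{init}
 \bigl\|\jb\cdot^2|u(0)|_{10K+1}\bigr\|_{L^2}\lesssim\eps .
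\end{equation}
As in \cite{KOS}, we use norms at three levels. For a solution on $[0,T]$, let
\begin{align*}
 E(T)=\sup_{0\le t\le T}\Bigl\{&\jb t^{-1/2}
 \bigl(\|u(t)\|_{10K}+\|\pa u(t)\|_{10K}\bigr)\\
 &+\|u(t)\|_{8K}+\|\pa u(t)\|_{8K}+\sup_x\jb{t+|x|}|u(t,x)|_{6K}\Bigr\}.
\end{align*}

\begin{prp}\label{apriori}
There are $\delta_0\in(0,1]$ and $C_0$, independent of $T$ and $\eps$, such that
$E(T)\le\delta_0$ implies $E(T)\le C_0(\eps+E(T)^2)$.
\end{prp}

\begin{proof}
We write $E=E(T)$. For $n\le9K$, Proposition \ref{normal} and \eqref{moser} give
\begin{equation}\label{basic}
 [\Lambda]_n+[A\Lambda]_n+|F|_n\lesssim\frac{E\,|u|_{n+K}}{\jb{t+|x|}},\qquad
 [R]_n\lesssim\frac{E\,|u|_{n+K}}{\jb{t+|x|}^2}.
\end{equation}
In particular $\|\jb\cdot^2[(u-\Lambda)(0)]_{9K}\|_{L^2}\lesssim\eps$ by
\eqref{init}.

We begin with the pointwise bound. Apply Lemma \ref{decay} to
$Z^\alpha(u-\Lambda)$ with $|\alpha|\le6K+2$. Since $6K+2+K_0\le7K$ and
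$\|\jb{t+|\cdot|}[R]_{7K}\|_{L^2}\lesssim E^2\jb t^{-1}$, we get
$$
 \jb{t+|x|}[u-\Lambda]_{6K+2}\lesssim\eps+E^2 .
$$
Sobolev's inequality gives $|u|_{7K+2}\lesssim\|u\|_{8K}\le E$. Hence
$\jb{t+|x|}([\Lambda]_{6K+2}+|F|_{6K})\lesssim E^2$ by \eqref{basic}. Now
\eqref{ell2} yields
\begin{equation}\label{e1}
 \jb{t+|x|}|u(t,x)|_{6K}\lesssim\eps+E^2 .
\end{equation}

For the $L^2$ norms, note that $\|F(t)\|_{10K-1}\lesssim E^2$ by \eqref{moser}.
So \eqref{ell1} and Poincar\'e's inequality imply
\begin{equation}\label{recover}
 \|u(t)\|_n+\|\pa u(t)\|_n\lesssim\sum_{|\alpha|\le n}\|Z^\alpha u(t)\|_E+E^2
 \qquad(1\le n\le10K).
\end{equation}
Let $|\alpha|\le8K$. By \eqref{basic},
$\|Z^\alpha R(t)\|_{L^2}\lesssim E^2\jb t^{-3/2}$ and
$\|Z^\alpha\Lambda(t)\|_E\lesssim E^2\jb t^{-1/2}$. The energy inequality for
\eqref{reduced} therefore gives $\|Z^\alpha u(t)\|_E\lesssim\eps+E^2$, and so
\begin{equation}\label{e2}
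 \|u(t)\|_{8K}+\|\pa u(t)\|_{8K}\lesssim\eps+E^2 .
\end{equation}

Finally let $|\alpha|\le10K$ and $w=Z^\alpha u$. From \eqref{QL} we obtain
\begin{gather*}
 (\Box+A)w-\sum_{a,b}\gamma^{ab}\pa_a\pa_bw=F^{(\alpha)},\\
 [F^{(\alpha)}]_0\lesssim|u|_{6K}\bigl(|u|_{10K}+|\pa u|_{10K}\bigr).
\end{gather*}
The functions $\gamma^{ab}(y,u,\pa u)$ and their first derivatives in $(t,x,y)$
are $O(E\jb t^{-1})$. We multiply by $\pa_tw$ and integrate by parts, using the
symmetry of $\gamma^{ab}$. No boundary term arises, since $\pa_tw=0$ on the
boundary. For small $\delta_0$ the resulting energy is comparable to
$\|w\|_E^2$, and we find
$$
 \|w(t)\|_E\lesssim\eps+\int_0^tE^2\jb\tau^{-1/2}d\tau
 \lesssim\eps+E^2\jb t^{1/2}.
$$
Together with \eqref{recover}, \eqref{e1} and \eqref{e2}, this proves the
proposition.
\end{proof}

\noindent{\bf The tame null condition implies (S).}\ \
The function $E(T)$ is continuous and $E(0)\lesssim\eps$. For small $\eps$,
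Proposition \ref{apriori} thus gives $E(T)\lesssim\eps$ as long as the solution
exists. By Lemma \ref{local} the solution is global, and the pointwise bound in
(S) follows from \eqref{e1}. Using \eqref{basic} with $n\le1$ and \eqref{e2}, we
get
$$
 \|\Lambda(t)\|_E\lesssim\eps^2\jb t^{-1},\qquad
 \|R(t)\|_{L^2}\lesssim\eps^2\jb t^{-2}.
$$
With $H=(A-\Delta_x)^{1/2}$, the function
$$
 u^+(t)=u(t)-\Lambda(t)+\int_t^\infty H^{-1}\sin\bigl((t-\tau)H\bigr)R(\tau)\,d\tau
$$
is a free solution, and $\|u(t)-u^+(t)\|_E\lesssim\eps^2\jb t^{-1}$.\qed\\

\noindent{\bf (S) implies the null condition.}\ \
Let $\sigma=\mu_k\pm\mu_l$ and $\mu_j=|\sigma|$. Let $c(t,x)$ solve
$(\Box+\mu_j^2)c=0$ with Schwartz data. We take $\phi$ and $u^\eps$ as in
Remark \ref{prepared}, and put $w=(u^\eps-u^+,e_j)$, where $u^+$ is the free
solution associated with $u^\eps$ by (S). Then
$$
 \int_0^T\!\!\int_{\R^2}(F,e_j)\,c\,dx\,dt
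 =\Bigl[\int_{\R^2}(c\,\pa_tw-w\,\pa_tc)\,dx\Bigr]_{t=0}^{t=T}=O(\eps^2)
$$
uniformly in $T$. We divide by $\eps^2$ and let $\eps\to0$ with $T$ fixed. This
shows that $\int_0^T\!\int(B(\phi,\phi),e_j)c\,dx\,dt$ is bounded in $T$. By
polarization and bilinearity,
\begin{equation}\label{bdd}
 \sup_{T>0}\Bigl|\int_0^T\!\!\int_{\R^2}
 \bigl(B(ae_k,be_l),e_j\bigr)c\,dx\,dt\Bigr|<\infty
\end{equation}
for all complex free waves $a$, $b$ of masses $\mu_k$, $\mu_l$ with Schwartz
data.

For $v\in\R^2$ with $|v|<1$, put $\omega(v)=(1,-v)/(1-|v|^2)^{1/2}$. This
parametrizes $\HH$. Let $\beta\in C_0^\infty(\{|v|<1\})$ and
$\mu\in\R\setminus\{0\}$. By stationary phase (see \cite[Section 7.2]{H}), there
is a free wave $a_\mu$ of mass $|\mu|$, whose data have Fourier transforms in
$C_0^\infty$, such that
$$
 D^\alpha a_\mu=t^{-1}e^{i\mu\sqrt{t^2-|x|^2}}
 \bigl(i\mu\,\omega(x/t)\bigr)^\alpha\beta(x/t)
 +O\bigl(t^{-2}\jb{x/t}^{-3}\bigr)\qquad(t\ge1).
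$$
Choose $a=a_{\mu_k}$, $b=a_{\pm\mu_l}$ and $c=a_{-\sigma}$. The phases cancel,
and the inner integral in \eqref{bdd} equals
$$
 t^{-1}\int\bigl(\Phi^\pm_{kl}(\omega(v)),e_j\bigr)\beta(v)^3\,dv+O(t^{-2}).
$$
By \eqref{bdd}, the coefficient of $t^{-1}$ vanishes for every $\beta$. Letting
$\beta\ge0$ concentrate at a point, we get $(\Phi_{kl}^\pm(\omega),e_j)=0$ on
$\HH$. In view of Lemma \ref{dio}, Theorem \ref{main} is proved.\qed

\section{An example of small data blow-up}

We now prove Theorem \ref{blowup}. Triangular resonant systems were used to
produce growth in \cite{S2}, and blow-up for Schr\"odinger systems in \cite{OS}.
In our example, a logarithmic growth of that kind drives a parametric
resonance.

Let $u_1,u_2,u_3$ be complex and $u_4$ real, so that $N=7$. With
$\mathcal L=\Box-\pa_y^2$ and $z=\pa_tu_3+iu_3$, consider
\begin{equation}\label{example}
\begin{aligned}
 \mathcal Lu_1&=0,&\qquad \mathcal Lu_2&=8iu_1\pa_yu_1,\\
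 \mathcal Lu_3&=u_2\,\pa_y\bar z-\tfrac12\bar z\,\pa_yu_2,&\qquad
 \mathcal Lu_4&=u_4^2+|z|^2 .
\end{aligned}
\end{equation}
The map $w\mapsto u_2\bar w$ is symmetric on $\mathbb C=\R^2$, so \eqref{QL}
holds. Let $a$ solve $(\Box+1)a=0$, with data in $C_0^\infty$ to be chosen
below. We take $u^\eps$ from Remark \ref{prepared} with
$\phi=(a,0,a/(2i),0)\sin y$, and let $(f_\eps,g_\eps)$ be its data at $t=0$.

Define $b$ and $c$, for all times, by the linear equations
\begin{equation}\label{bc}
 (\Box+4)b=4i\chi a^2,\qquad
 (\Box+1)c=\eps^2\chi\,b\,\overline{(\pa_tc+ic)},
\end{equation}
with $b=0$ and $c=a/(2i)$ for $t\le-1$. We shall see that $b$ is bounded. Since
$2\sin y\cos y=\sin2y$ and $\sin2y\cos y-\sin y\cos2y=\sin y$, uniqueness for
linear hyperbolic systems shows that, for small $\eps$,
\begin{equation}\label{sep}
 u_1=\eps a\sin y,\qquad u_2=\eps^2b\sin2y,\qquad u_3=\eps c\sin y
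\end{equation}
as long as $u^\eps$ exists. By finite speed of propagation, $(f_\eps,g_\eps)$ is
supported in a fixed compact set.

\begin{lem}\label{ab}
We can choose $a$ so that $\jb{t+|x|}|b|_6\lesssim\log(2+t)$ for $t\ge0$, and so
that for all large $t$
\begin{gather*}
 \|b(t)\|_{L^\infty}\le1.01\,\frac{\log t}t,\qquad
 \Bigl|e^{-2it}b(t,0)-\frac{\log t}t\Bigr|\le0.01\,\frac{\log t}t,\\
 \Bigl|\frac{e^{-it}}{2i}(\pa_t+i)\bigl(ta(t,0)\bigr)-1\Bigr|\le\frac18 .
\end{gather*}
\end{lem}

\begin{proof}
We use the classical device of a complex translation in time. Let $\rho$ be the
square root of $(t+i)^2-|x|^2$ with $\sigma={\rm Im}\,\rho>0$. It is smooth, and
$\rho(t,0)=t+i$. Put
$$
 a_0=\rho^{-1}e^{1+i\rho},\qquad b_0=\rho^{-1}e^{2+2i\rho}\log\rho .
$$
Since $\Box(\rho^{-1}h(\rho))=\rho^{-1}h''(\rho)$ for holomorphic $h$, we have
$$
 (\Box+1)a_0=0,\qquad(\Box+4)b_0=4ia_0^2-\rho^{-3}e^{2+2i\rho}.
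$$

Let $t\ge0$. Then ${\rm Re}\,\rho=t/\sigma$ and
$|x|^2=(\sigma^2-1)(1+t^2/\sigma^2)$. Hence $\sigma\ge1$, $|x|\le t+\sigma$ and
$\jb{t+|x|}\lesssim\sigma|\rho|$. For $|\alpha|\ge1$, the function
$Z^\alpha(\rho^2)$ is affine in $(t,x)$, so the chain rule gives
$|Z^\alpha\rho|\lesssim\sigma^{|\alpha|}$. As $|e^{i\rho}|=e^{-\sigma}$, it
follows that $a_0$ and $b_0$ have Schwartz data and that
$|\rho^{-3}e^{2i\rho}|_4\lesssim\jb{t+|x|}^{-3}$. Also, from
$t/\sigma\le|\rho|\le t+\sigma$ and $\sigma e^{2-2\sigma}\le1$, we get
$|b_0|\le(\log t+C)/t$ for $t\ge1$.

Let $a$ be the free wave obtained by cutting off the data of $a_0$ smoothly at a
large radius. By Lemma \ref{georgiev} and conservation of energy, the quantity
$\sup_{t\ge0,\,x}(\jb{t+|x|}|w|_{10}+\|w(t)\|_{10})$ is finite for $w=a_0$, and
it is as small as we wish for $w=a-a_0$. This gives the assertion on $a$,
because $a_0(t,0)=e^{it}/(t+i)$. It also shows that
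$\|\jb{t+|\cdot|}|a^2|_{10}\|_{L^2}$ is bounded and that
$\|\jb{t+|\cdot|}|a^2-a_0^2|_4\|_{L^2}$ is uniformly small.

The sum in Lemma \ref{georgiev} has $O(\log(2+t))$ nonzero terms. Applying that
lemma to $Z^\alpha b$ and to $b-b_0$, we obtain the bound for $|b|_6$ and, if
the radius is large enough,
$$
 \jb{t+|x|}|b-b_0|\le\tfrac1{200}\log(2+t)+C .
$$
Since $b_0(t,0)=e^{2it}(t+i)^{-1}\log(t+i)$, the lemma follows.
\end{proof}

\begin{lem}\label{growth}
Let $T_\eps=\exp(2.4/\eps^2)$. If $\eps$ is small, then
$|\pa_tc+ic|\gtrsim T_\eps^{0.14}$ for $T_\eps-1\le t\le T_\eps$ and $|x|\le1$.
\end{lem}

\begin{proof}
Put $G(t)=\frac12\eps^2(\log t)^2$. On $[1,T_\eps]$ we have $G\le1.2\log t$,
with equality at $T_\eps$.

We first bound $c$ from above. Let $\mathcal E_{-1}=0$ and
$$
 \mathcal E_n=\sum_{|\alpha|\le n}
 \bigl(\|DZ^\alpha c\|_{L^2(\R^2)}^2+\|Z^\alpha c\|_{L^2(\R^2)}^2\bigr)^{1/2}.
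$$
For $n\le6$ and $t\ge0$, \eqref{bc} gives
$$
 \mathcal E_n'\le\sqrt2\,\eps^2\|b\|_{L^\infty}\mathcal E_n
 +C\eps^2\jb t^{-1}\log(2+t)\,\mathcal E_{n-1}.
$$
By induction and Gronwall's lemma,
$\mathcal E_6\lesssim(1+G)^6e^{1.01\sqrt2\,G}\lesssim e^{1.45G}$ for $t\ge1$.
Then Lemma \ref{georgiev} yields
\begin{equation}\label{cup}
 |c(t,x)|_2\lesssim t^{-1}\bigl(\log(2+t)\bigr)^2e^{1.45G(t)}\qquad(t\ge1).
\end{equation}
In particular $|c|_2\lesssim t^{0.94}$ on $[1,T_\eps]$.

Next we derive an ordinary differential equation on the line $x=0$, where
$L_1^2+L_2^2=t^2\Delta_x+2t\pa_t$. The function $W=tc(t,0)$ satisfies
$$
 W''+W=t(\Box+1)c+t^{-1}(L_1^2+L_2^2)c .
$$
Set $p=e^{-it}(W'+iW)$ and $\Gamma=\eps^2e^{-2it}b(t,0)$. Then
$p'=e^{-it}(W''+W)$ and
\begin{equation}\label{pc}
 t(\pa_tc+ic)(t,0)=e^{it}p-c(t,0).
\end{equation}
By \eqref{bc}, \eqref{cup} and Lemma \ref{ab}, we obtain for $t\ge t_1$
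$$
 p'=\Gamma\bar p+r,\qquad |r|\le C_1t^{-1.8}e^{1.45G},\qquad
 |\Gamma-G'|\le0.01\,G' .
$$
Here $t_1$ is any sufficiently large number, and $C_1$ depends neither on $t_1$
nor on $\eps$. We fix $t_1$ with $eC_1\int_{t_1}^\infty t^{-1.2}dt\le1/4$. As
$\eps\to0$, $c$ converges smoothly to $a/(2i)$ on $[-1,t_1]$. Thus
$|p(t_1)-1|\le1/4$ and $G(t_1)\le1$ for small $\eps$.

Let $T\in[T_\eps-1,T_\eps]$. Let $\zeta$ solve $\zeta'=-\Gamma\bar\zeta$ with
$\zeta(T)>0$, normalized by $|\zeta(t_1)|=1$. Its argument $\vartheta$ satisfies
$\vartheta(T)=0$ and
$$
 |\vartheta'-G'\sin2\vartheta|\le0.01\,G',\qquad
 (\log|\zeta|)'\le-(\cos2\vartheta-0.01)\,G' .
$$
Since $\pm\vartheta'>0$ when $\vartheta=\pm0.1$, we have $|\vartheta|<0.1$ on
$[t_1,T]$. Hence $|\zeta|\le e^{1-0.95G}$ there, and
$|r\zeta|\le eC_1t^{-1.2}$. Now
$({\rm Re}\,p\bar\zeta)'={\rm Re}\,r\bar\zeta$, so
$$
 {\rm Re}\,(p\bar\zeta)(T)\ge\cos0.1-\tfrac14-\tfrac14\ge\tfrac14 .
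$$
It follows that $|p(T)|\gtrsim e^{0.95G(T)}\gtrsim T_\eps^{1.14}$. By
\eqref{pc}, the lemma holds at $x=0$. For $|x|\le1$, the identity
$\pa_j=t^{-1}(L_j-x_j\pa_t)$ gives
$|\nabla_x(\pa_tc+ic)|\lesssim t^{-1}|c|_2\lesssim1$, which completes the proof.
\end{proof}

We conclude by the usual test function argument. Suppose that $u^\eps$ exists on
$[0,T_\eps]$. Fix a nonzero real function in
$C_0^\infty((-1,0)\times\{|x|<1\}\times(0,\pi))$, and let $\psi$ be its
translate by $T_\eps$ in time. Then $|\mathcal L(\psi^4)|\lesssim\psi^2$, and
the last equation of \eqref{example} gives
$$
 \int(u_4^2+|z|^2)\psi^4=\int u_4\,\mathcal L(\psi^4)\le\int u_4^2\psi^4+C
$$
with $C$ independent of $\eps$. On the other hand, \eqref{sep} and
Lemma \ref{growth} give $\int|z|^2\psi^4\gtrsim\eps^2T_\eps^{0.28}$, which tends
to infinity as $\eps\to0$. This contradiction proves
Theorem \ref{blowup}.\qed

\end{document}
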